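\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}

\title{A short proof of Lipschitz stability and observability\\
for parabolic operators of Grushin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beauchard, Cannarsa and Yamamoto proved observability, and Lipschitz stability for an inverse source problem, for multidimensional Grushin-type parabolic equations observed on an arbitrary open set. We give a short proof that needs no new Carleman estimate. An extra periodic variable turns the large potential seen by each Fourier mode into a fixed, uniformly elliptic coefficient. A telescoping sum then gives observability, and Duhamel's formula gives stability. The same paper also states that, for observation on a strip, no smallness assumption on the source is needed. We show by an explicit example that this second statement is false, and that it becomes true if the observation lasts slightly longer.
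\end{abstract}

\section{Introduction}

\subsection{Main results}

Grushin operators are among the simplest operators of subriemannian geometry. Their diffusion degenerates inside the domain, so the theory of uniformly parabolic equations does not apply to them directly. We consider
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_t u-\Delta_x u-a(x)\Delta_y u=g & \text{in }(0,T)\times\Omega,\\
u=0 & \text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0\in L^2(\Omega),
\end{array}\right.
\qquad a(x):=|x|^{2\gamma}b(x).
\end{equation}
Here $\gamma\in(0,1]$, $b\in C^1(\overline{\Omega_1};(0,\infty))$ and $\Omega=\Omega_1\times\Omega_2$, where each $\Omega_i\subset\mathbb R^{N_i}$ is a bounded open set with $C^2$ boundary and $0\in\Omega_1$. As is implicit in \cite{BCY}, the $\Omega_i$ are connected and observation sets are nonempty. We write $G:=-\Delta_x-a\Delta_y$. A \emph{strip} is an open set of the form $\omega_1\times\Omega_2$.

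We return to the two questions of Beauchard, Cannarsa and Yamamoto \cite{BCY}.
\begin{itemize}
\item Do measurements on an open set $\omega\subset\Omega$, together with one snapshot of the solution, determine the source in a stable way?
\item Can a control supported in $\omega$ bring every solution to rest?
\end{itemize}

\subsubsection{Inverse source problem}

Let $0\le T_0<T_1\le T$ and $g=R(t,x)f(x,y)$, where $f\in L^2(\Omega)$ is unknown and
\begin{equation}\label{R}
R,\ \partial_tR\in C^0([0,T]\times\overline{\Omega_1}),\qquad R(T_1,\cdot)\ge R_0>0 .
\end{equation}

\begin{Def}[Lipschitz stability]
Let $T_2\in[T_1,T]$. \emph{Lipschitz stability holds on $(T_0,T_2)\times\omega$} if there is $C>0$ such that, for all $f,u_0\in L^2(\Omega)$,
\begin{equation}\label{lip}
\|f\|^2\le C\Big(\int_{T_0}^{T_2}\|\partial_tu(t)\|_\omega^2\,dt+\|Gu(T_1)\|^2\Big).
\end{equation}
\end{Def}

The definition in \cite{BCY} is the case $T_2=T_1$. The main theorem is the following. Its first assertion is \cite[Theorem 2]{BCY}, and $T^*$ denotes the time given by Theorem \ref{thm:obs} below.

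\begin{thm}\label{thm:main}
Let $\gamma\in(0,1)$, let $\omega\subset\Omega$ be open and let $0\le T_0<T_1\le T$. There is $\eta>0$ such that Lipschitz stability holds on $(T_0,T_1)\times\omega$ for every $R$ satisfying \eqref{R} and
\begin{equation}\label{small}
\frac1{R_0}\Big(\int_{T_0}^{T_1}\|\partial_tR(t)\|_{L^\infty(\Omega_1)}^2\,dt\Big)^{1/2}<\eta .
\end{equation}
The same is true if $\gamma=1$, $\omega$ is a strip and $T_1-T_0>T^*$.
\end{thm}

Theorem 1 of \cite{BCY} asserts that \eqref{small} can be omitted when $\omega$ is a strip. \emph{We do not prove that statement as printed, because it is false.} Even uniqueness can fail.

\begin{thm}\label{thm:ce}
Let $\Omega=(-2,2)\times(0,\pi)$, $b=1$ and $\omega=(1,2)\times(0,\pi)$. For all $\gamma\in(0,1]$ and $T_1=T>0$ there are $R$ satisfying \eqref{R}, $f\neq0$ and a solution $u$ of \eqref{eq} such that $u=0$ on $(0,T)\times\omega$ and $u(T_1)=0$.
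\end{thm}

In particular, \eqref{small} cannot be removed from Theorem \ref{thm:main}. The statement on strips can be repaired in two ways. Below, $f_n$ is the $n$-th Fourier coefficient of $f$ in $y$ (see Section \ref{sec:fourier}).

\begin{thm}\label{thm:strip}
Let $\omega$ be a strip and let $R$ satisfy \eqref{R}. If $\gamma=1$, assume that $T_1-T_0>T^*$.
\begin{enumerate}
\item There is $n_0$ such that \eqref{lip} holds with $T_2=T_1$ once $C\sum_{n\le n_0}\|f_n\|^2$ is added to its right-hand side.
\item Lipschitz stability holds on $(T_0,T_2)\times\omega$ for every $T_2\in(T_1,T]$.
\end{enumerate}
\end{thm}

\subsubsection{Observability and null controllability}

\begin{Def}[Observability, null controllability]
System \eqref{eq} is \emph{observable in $\omega$ in time $T$} if there is $C>0$ such that
\[
\|e^{-TG}u_0\|^2\le C\int_0^T\|e^{-tG}u_0\|_\omega^2\,dt\qquad\text{for all }u_0\in L^2(\Omega).
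\]
It is \emph{null controllable from $\omega$ in time $T$} if, for each $u_0$, some $g\in L^2((0,T)\times\Omega)$ vanishing outside $(0,T)\times\omega$ gives $u(T)=0$.
\end{Def}

These two properties are equivalent by duality \cite[Section 2.3]{Coron}. The next statement is \cite[Theorems 3 and 4]{BCY}.

\begin{thm}\label{thm:obs}
System \eqref{eq} is observable and null controllable in the following cases.
\begin{enumerate}
\item $\gamma\in(0,1)$, $\omega$ is any open subset of $\Omega$, and $T>T^*:=0$.
\item $\gamma=1$, $\omega$ is a strip, and $T>T^*$, for some $T^*>0$.
\end{enumerate}
\end{thm}

\subsection{Motivation and bibliographical comments}

The two-dimensional case of Theorem \ref{thm:obs} is due to Beauchard, Cannarsa and Guglielmi \cite{BCG}. Their plan is to expand in $y$, compare the cost of observing a mode with its decay, and apply the method of Lebeau and Robbiano \cite{LR}. Both \cite{BCY} and the present article follow this plan. Two long parts of \cite{BCY} are no longer needed.
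\begin{itemize}
\item The cost of a mode is obtained there from a Carleman estimate, proved from the beginning in order to follow its dependence on the frequency. Zhu and Zhuge \cite{ZZ} treat general Lipschitz potentials by the same kind of computation. Recent work on unbounded domains \cite{JW,HWY} proves spectral inequalities for Schr\"odinger operators instead. We deduce the cost from the classical observability inequality for one fixed uniformly parabolic operator, by adding a variable. Removing a large parameter in this way is a well-known device for elliptic equations, see \cite{Lin,JL}.
\item In \cite{BCY} the source is carried through the Lebeau--Robbiano iteration, by an induction on three sequences of constants, and observability comes as a by-product. We reverse the order. For $g=0$ the iteration is a telescoping sum, an idea of Miller \cite{Miller}. The source is then a routine perturbation.
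\end{itemize}

The absorption of high frequencies in Theorem \ref{thm:strip} is taken from \cite{BCY}. For the remaining modes, \cite[Remark 3]{BCY} refers to Imanuvilov and Yamamoto \cite{IY98}, whose theorem requires $T_1$ to lie \emph{inside} the observation interval. This is the step that fails when $T_2=T_1$. The endpoint case is discussed in \cite{IY22}, where stability is proved for a coefficient problem whose solutions are analytic in time. Isakov \cite{Isakov} showed that a final snapshot alone need not determine the source. We know of no earlier example in which the interior measurement vanishes too. Ours glues solutions that dominate one another in turn, as in the counterexamples to unique continuation of Pli\'s \cite{Plis}.

\subsection{Structure of the article}

Section \ref{sec:prel} contains the Fourier decomposition and the decay of the modes, and Section \ref{sec:mode} bounds the cost of observing a mode. Theorems \ref{thm:obs}, \ref{thm:main} and \ref{thm:strip} are proved in Section \ref{sec:inv}. The appendix, which is independent of the rest, proves Theorem \ref{thm:ce}.

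Theorems \ref{thm:main} and \ref{thm:obs} use two classical results on nondegenerate operators, stated as Propositions \ref{prop:FI} and \ref{prop:LR}. No result of \cite{BCY} is used.

\subsection{Notation}

We write $\|\cdot\|$ for the $L^2$ norm in all the space variables of a function, and $\|\cdot\|_E$ for the norm of $L^2(E)$. The constant $C$ may change from line to line. It never depends on the solution, nor on the parameters $n$, $m$, $k$ below, unless this is indicated.

\section{Preliminaries}\label{sec:prel}

\subsection{Well posedness}

The closure of the form $\int_\Omega(|\nabla_xu|^2+a|\nabla_yu|^2)$ on $C_c^\infty(\Omega)$ defines $G$ as a nonnegative self-adjoint operator. The solution of \eqref{eq} is
\[
u(t)=e^{-tG}u_0+\int_0^te^{-sG}g(t-s)\,ds .
\]
If $g\in C^1([0,T];L^2(\Omega))$, then $u\in C^1((0,T];L^2(\Omega))\cap C^0((0,T];D(G))$, and differentiation gives
\begin{equation}\label{duh}
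\partial_tu(t)=e^{-(t-S)G}\partial_tu(S)+\int_S^te^{-(t-s)G}\partial_tg(s)\,ds,\qquad 0<S\le t\le T .
\end{equation}

\subsection{Fourier decomposition}\label{sec:fourier}

Let $(\varphi_n)_{n\ge1}$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta_y$ on $\Omega_2$, with eigenvalues $0<\mu_1\le\mu_2\le\dots$. We expand $u=\sum_nu_n(x)\varphi_n(y)$ and set
\[
G_n:=-\Delta_x+\mu_na,\qquad D(G_n):=H^2\cap H_0^1(\Omega_1).
\]
The products of the eigenfunctions of $G_n$ with $\varphi_n$, for $n\ge1$, form an orthonormal basis of eigenfunctions of $G$. Hence $G$ acts on the $n$-th coefficient as $G_n$.

\subsection{Dissipation speed}

\begin{Prop}\label{prop:diss}
There is $c>0$ such that $\|e^{-tG_n}v\|\le \exp\big(-ct\mu_n^{1/(1+\gamma)}\big)\|v\|$ for all $n\ge1$, $t\ge0$ and $v\in L^2(\Omega_1)$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{prop:diss}:}
Let $v\in H_0^1(\Omega_1)$, $r>0$ and $\zeta(x):=\max\{-r,\min\{r,x_1\}\}$. Then
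\[
\int_{|x_1|<r}v^2=-2\int\zeta\,v\,\partial_{x_1}v\le\frac12\|v\|^2+2r^2\|\nabla v\|^2,
\qquad
\int_{|x_1|\ge r}v^2\le Cr^{-2\gamma}\int av^2 .
\]
We add these inequalities and choose $r$ so that $r^{-2\gamma}=r^2\mu_n$. This gives
$\|v\|^2\le C\mu_n^{-1/(1+\gamma)}\int(|\nabla v|^2+\mu_nav^2)$, that is, $G_n\ge c\mu_n^{1/(1+\gamma)}$. \hfill$\Box$

\section{Observation of a Fourier mode}\label{sec:mode}

We recall the observability inequality of Fursikov and Imanuvilov \cite{FI}, with the constant computed by Fern\'andez-Cara and Zuazua \cite{FZ}. For Lipschitz principal coefficients, see \cite{IY03} for the Carleman estimate and \cite{GT} (in the case of a single equation) for the explicit constant.

\begin{Prop}\label{prop:FI}
Let $D\subset\mathbb R^d$ be a bounded connected open set with $C^2$ boundary, and let $D_0\subset D$ be open and nonempty. Let $A$ be a symmetric, uniformly positive definite matrix with entries in $W^{1,\infty}(D)$, and let $B\in L^\infty(D)^d$. There is $C=C(D,D_0,A,B)$ such that, for all $\tau\in(0,1]$ and $q\in L^\infty(D)$, every weak solution of
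\[
\partial_tw-\operatorname{div}(A\nabla w)+B\cdot\nabla w+qw=0\ \text{ in }(0,\tau)\times D,\qquad w=0\ \text{ on }(0,\tau)\times\partial D,
\]
satisfies
\[
\|w(\tau)\|^2\le\exp\Big(C\big(\tau^{-1}+\tau\|q\|_\infty+\|q\|_\infty^{2/3}\big)\Big)\int_0^\tau\|w(t)\|_{D_0}^2\,dt .
\]
\end{Prop}

Taking $q=\mu_na$ gives a cost $\exp(C\mu_n^{2/3})$, and the decay in Proposition \ref{prop:diss} beats this cost when $\gamma<1/2$. When $\gamma\ge1/2$, the function $a$ is Lipschitz and can be moved into the principal part. We therefore set
\[
\theta:=2/3\quad\text{if }\gamma<1/2,\qquad\theta:=1/2\quad\text{if }\gamma\ge1/2 .
\]

\begin{Prop}\label{prop:mode}
Let $\omega_1\subset\Omega_1$ be open. There is $C_0>0$ such that, for all $n\ge1$, all real $m\ge\max\{1,\mu_n^\theta\}$ and all $v_0\in L^2(\Omega_1)$, the function $v(t):=e^{-tG_n}v_0$ satisfies
\[
\|v(1/m)\|^2\le e^{C_0m}\int_0^{1/m}\|v(t)\|_{\omega_1}^2\,dt .
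\]
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{prop:mode}:}

\noindent\emph{First case: $\gamma<1/2$.} Apply Proposition \ref{prop:FI} to the heat operator on $\Omega_1$, with $\tau=1/m$ and $q=\mu_na$. The result follows because $\|q\|_\infty\le Cm^{3/2}$.

\smallskip
\noindent\emph{Second case: $\gamma\ge1/2$.} Let $k:=\lceil\sqrt{\mu_n}\,\rceil$, so that $k\le2m$ and $|k^2-\mu_n|\le4m$. For $z\in\mathbb T:=\mathbb R/2\pi\mathbb Z$, put
\[
w(t,x,z):=e^{-k^2t}\cos(kz)\,v(t,x).
\]
Since $\partial_z^2w=-k^2w$, we have
\begin{equation}\label{lift}
\partial_tw-\Delta_xw-(1+a)\partial_z^2w+qw=0,\qquad q:=(\mu_n-k^2)a,\qquad\|q\|_\infty\le Cm .
\end{equation}
The principal part is now uniformly parabolic, Lipschitz, and independent of $n$.

To place \eqref{lift} in a Euclidean domain, fix $\ell$ such that $r:=x_1+\ell\ge1$ on $\Omega_1$. The map $(x,z)\mapsto(r\cos z,r\sin z,x_2,\dots,x_{N_1})$ identifies $\Omega_1\times\mathbb T$ with a bounded connected $C^2$ domain $D\subset\mathbb R^{N_1+1}$. The volume element $r\,dx\,dz$ is comparable to $dx\,dz$. If $e_z$ is the unit angular vector, then
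\[
-\Delta_x-(1+a)\partial_z^2=-\operatorname{div}(A\nabla\,\cdot\,)+r^{-1}\partial_{x_1},
\qquad A:=I+\big(r^2(1+a)-1\big)e_z\otimes e_z .
\]
So Proposition \ref{prop:FI} applies, with $D_0=\omega_1\times\mathbb T$ and $\tau=1/m$. Integrating in $z$, we find
\[
e^{-2k^2/m}\|v(1/m)\|^2\le e^{Cm}\int_0^{1/m}\|v(t)\|_{\omega_1}^2\,dt .
\]
Since $2k^2/m\le8m$, the proof is complete. \hfill$\Box$

\section{Inverse source problem}\label{sec:inv}

\subsection{Observability}

We use the spectral inequality for the Dirichlet Laplacian \cite{LR,JL}; see \cite{Lu} for $C^2$ boundaries.

\begin{Prop}\label{prop:LR}
If $\omega_2\subset\Omega_2$ is open and nonempty, there is $C>0$ such that
\[
\sum_{\mu_n\le\mu}|\beta_n|^2\le Ce^{C\sqrt\mu}\,\Big\|\sum_{\mu_n\le\mu}\beta_n\varphi_n\Big\|_{\omega_2}^2
\]
for all $\mu>0$ and all real sequences $(\beta_n)$.
\end{Prop}

\noindent\textbf{Proof of Theorem \ref{thm:obs}:} Let $u(t):=e^{-tG}u_0$.

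\smallskip
\noindent\emph{Step 1: The case $\gamma=1$, $\omega=\omega_1\times\Omega_2$.} Let $T>T^*:=1+C_0/(2c)$. Proposition \ref{prop:mode} with $m=1+\sqrt{\mu_n}$, followed by Proposition \ref{prop:diss}, gives
\[
\|u_n(T)\|^2\le e^{C_0(1+\sqrt{\mu_n})-2c(T-1)\sqrt{\mu_n}}\int_0^T\|u_n\|_{\omega_1}^2\,dt\le e^{C_0}\int_0^T\|u_n\|_{\omega_1}^2\,dt .
\]
It remains to sum over $n$.

\smallskip
From now on $\gamma<1$. Then $\theta(1+\gamma)\in(2/3,1)$, so we can write
\[
\frac1{\theta(1+\gamma)}=1+2\rho\qquad\text{with }0<\rho<1 .
\]

\noindent\emph{Step 2: There is $K>0$ such that, for all large $m$ and all $t\ge0$,}
\begin{equation}\label{step}
e^{-Km}\|u(t+\tau)\|^2\le2\int_t^{t+\tau}\|u\|_\omega^2\,ds+e^{-2Km}\|u(t)\|^2,\qquad\tau:=2m^{-\rho}.
\end{equation}
Choose nonempty open sets with $\omega_1\times\omega_2\subset\omega$. Let $\Pi$ be the orthogonal projection onto the modes with $\mu_n^\theta\le m$, and let $J:=[t+\tau-1/m,\,t+\tau]$. We apply Proposition \ref{prop:mode} to each of these modes. We then apply Proposition \ref{prop:LR} at each point of $J\times\omega_1$, with $\mu=m^{1/\theta}\le m^2$. For some $K>0$ independent of $m$ and $t$, this gives
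\[
\|\Pi u(t+\tau)\|^2\le e^{C_0m}\int_J\sum_{\mu_n^\theta\le m}\|u_n\|_{\omega_1}^2\,ds\le e^{Km}\int_J\|\Pi u\|_\omega^2\,ds .
\]
The other modes have $\mu_n^{1/(1+\gamma)}\ge m^{1+2\rho}$, and $s-t\ge m^{-\rho}$ for $s\in J$. By Proposition \ref{prop:diss},
\[
\|(1-\Pi)u(s)\|^2\le e^{-2cm^{1+\rho}}\|u(t)\|^2,\qquad s\in J .
\]
Since $\|\Pi u\|_\omega^2\le2\|u\|_\omega^2+2\|(1-\Pi)u\|^2$, the two estimates yield
\[
e^{-Km}\|u(t+\tau)\|^2\le2\int_J\|u\|_\omega^2\,ds+3e^{-2cm^{1+\rho}}\|u(t)\|^2 .
\]
This implies \eqref{step} for large $m$.

\smallskip
\noindent\emph{Step 3: Summation.} Put $m_j:=2^jm_0$, $t_0:=T$ and $t_{j+1}:=t_j-2m_j^{-\rho}$. Take $m_0$ so large that \eqref{step} holds for $m\ge m_0$ and that all $t_j$ are positive. With $e_j:=e^{-Km_j}\|u(t_j)\|^2$, inequality \eqref{step} reads
\[
e_j-e_{j+1}\le2\int_{t_{j+1}}^{t_j}\|u\|_\omega^2\,ds .
\]
As $e_j\to0$, summing over $j$ gives $\|u(T)\|^2\le2e^{Km_0}\int_0^T\|u\|_\omega^2\,ds$. \hfill$\Box$

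\subsection{Lipschitz stability for a general observation set}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Fix $S\in(T_0,T_1)$ with $T_1-S>T^*$, and let $K_0^2$ be an observability constant for the time $T_1-S$. Set
\[
w(t):=\int_S^te^{-(t-s)G}\big(\partial_tR(s)f\big)\,ds,\qquad W:=\max_{S\le t\le T_1}\|w(t)\| .
\]
By \eqref{duh}, $\partial_tu-w$ solves the homogeneous equation on $(S,T_1)$. Observability therefore gives
\[
\|\partial_tu(T_1)\|\le W+K_0\|\partial_tu-w\|_{L^2((S,T_1)\times\omega)} .
\]
The equation at time $T_1$ is $R(T_1)f=\partial_tu(T_1)+Gu(T_1)$. Hence
\begin{equation}\label{key}
R_0\|f\|\le\|Gu(T_1)\|+K_0\|\partial_tu\|_{L^2((T_0,T_1)\times\omega)}+K_1W,\qquad K_1:=1+K_0\sqrt{T_1}.
\end{equation}
By \eqref{small} and the Cauchy--Schwarz inequality, $W\le\sqrt{T_1}\,\eta R_0\|f\|$. With $\eta:=1/(2K_1\sqrt{T_1})$, the last term of \eqref{key} is at most half of the left-hand side. \hfill$\Box$

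\subsection{Lipschitz stability for a strip}

Finitely many modes will be handled by the following theorem of \cite{IY98}.

\begin{Prop}\label{prop:IY}
Let $q\in L^\infty(\Omega_1)$, let $\omega_1\subset\Omega_1$ be open and nonempty, let $I=(T_1-\delta,T_1+\delta)\subset(0,T)$ with $\delta>0$, and assume \eqref{R}. There is $C>0$ such that
\[
\|\phi\|\le C\big(\|v(T_1)\|_{H^2(\Omega_1)}+\|v\|_{H^1(I;L^2(\omega_1))}\big)
\]
whenever $\phi\in L^2(\Omega_1)$ and $v\in H^1(I;H^2\cap H_0^1(\Omega_1))\cap H^2(I;L^2(\Omega_1))$ satisfy $\partial_tv-\Delta v+qv=R\phi$.
\end{Prop}

\noindent\textbf{Proof of Theorem \ref{thm:strip}:}
Inequality \eqref{key} was obtained without \eqref{small}. Since $R$ does not depend on $y$, Proposition \ref{prop:diss} gives
\[
\|w_n(t)\|\le c^{-1}\mu_n^{-1/(1+\gamma)}\|\partial_tR\|_\infty\|f_n\| .
\]
Thus $W^2\le C\sum_{n\le n_0}\|f_n\|^2+C\mu_{n_0}^{-2/(1+\gamma)}\|f\|^2$, with $C$ independent of $n_0$. For large $n_0$ the last term is absorbed in \eqref{key}, and statement 1 follows.

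For statement 2, choose $\delta$ such that $\overline I\subset(T_0,T_2)$. By parabolic smoothing, $u_n$ has the regularity required in Proposition \ref{prop:IY}, which we apply with $q=\mu_na$. We also have $\|u_n(T_1)\|_{H^2}\le C_n\|G_nu_n(T_1)\|$ and $u_n(t)=u_n(T_1)+\int_{T_1}^t\partial_tu_n$. Therefore
\[
\|f_n\|^2\le C_n\Big(\int_{T_0}^{T_2}\|\partial_tu_n\|_{\omega_1}^2\,dt+\|G_nu_n(T_1)\|^2\Big).
\]
We sum over $n\le n_0$, use Bessel's inequality, and insert the result in statement 1. \hfill$\Box$

\appendix

\section{The counterexample for a strip}

\subsection{An approximate solution of the heat equation}

\begin{Prop}\label{prop:V}
There is a smooth function $V$ on $(-\infty,0]\times(-\infty,1]$ such that
\begin{enumerate}
\item $V(t,x)=0$ for $x\le0$, and $V(0,x)>0$ for $0<x\le1$;
\item $0\le V(t,x)\le V(0,x)$;
\item $(\partial_tV-\partial_x^2V)(t,x)/V(0,x)\to0$ as $x\to0^+$, uniformly in $t\le0$.
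\end{enumerate}
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{prop:V}:}

\noindent\emph{Step 1: Construction.} For $k\ge3$, write $\xi=2^kx$ and $s=1+4\cdot8^kt\le1$. Put
\[
E_k(t,x):=s^{-1/2}\exp\Big(-2^k\Big[55+\frac{(14-\xi)^2}{s}\Big]\Big)\quad\text{if }s>0,\qquad E_k(t,x):=0\quad\text{if }s\le0 .
\]
This is a multiple of the heat kernel with pole at $s=0$, $\xi=14$. In particular it is a smooth solution of the heat equation for $\xi<14$.

If $0\le\xi\le27/2$, then $\alpha:=2^k(14-\xi)^2\ge2$. So $s^{-1/2}e^{-\alpha/s}$ and $s^{-3/2}e^{-\alpha/s}$ are increasing in $s\in(0,1]$, and
\begin{equation}\label{mono}
0\le E_k(t,x)\le E_k(0,x),\qquad|\partial_xE_k(t,x)|\le28\cdot4^kE_k(0,x).
\end{equation}
Take $\chi\in C_c^\infty((23/4,27/2);[0,1])$ equal to $1$ on $[6,13]$, and define
\[
V(t,x):=\sum_{k\ge3}\chi(2^kx)E_k(t,x).
\]
Any given derivative of the $k$-th term is $O(C^ke^{-55\cdot2^k})$ uniformly, so $V$ is smooth. The intervals $2^{-k}[6,13]$, $k\ge3$, cover $(0,1]$, which gives property 1. Property 2 follows from \eqref{mono}.

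\smallskip
\noindent\emph{Step 2: Each term is cut off where a neighbour dominates it.} The identity
\[
\big[55+(14-\xi)^2\big]-2\big[55+(14-2\xi)^2\big]=1-7(\xi-6)^2
\]
shows that
\begin{equation}\label{ratio}
E_k(0,x)=E_{k+1}(0,x)\exp\big(-2^k\big[1-7(2^kx-6)^2\big]\big).
\end{equation}
For $x\le1$, the derivatives of $\chi(2^kx)$ vanish outside two zones.
\begin{itemize}
\item If $2^kx\in[23/4,6]$, then $\chi(2^{k+1}x)=1$, and the bracket in \eqref{ratio} is at least $9/16$.
\item If $2^kx\in[13,27/2]$, then $k\ge4$ and $\chi(2^{k-1}x)=1$. The bracket in \eqref{ratio}, written for $k-1$, is at most $-3/4$.
\end{itemize}
In both zones we get $E_k(0,x)\le e^{-2^k/4}\,V(0,x)$.

\smallskip
\noindent\emph{Step 3: Conclusion.} We have
\[
(\partial_t-\partial_x^2)\big(\chi(2^kx)E_k\big)=-4^k\chi''(2^kx)E_k-2^{k+1}\chi'(2^kx)\,\partial_xE_k .
\]
By \eqref{mono} and Step 2,
\[
|\partial_tV-\partial_x^2V|(t,x)\le C\,V(0,x)\sum_{k:\,2^kx\ge5}8^ke^{-2^k/4},
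\]
and the sum tends to $0$ as $x\to0^+$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:ce}}

Here $\mu_1=1$ and $G_1=-\partial_x^2+|x|^{2\gamma}$. Take $\psi\in C_c^\infty((-1/2,1/2);[0,1])$ equal to $1$ near $0$. On $[-T,0]\times[-2,2]$, set
\[
h(t,x):=e^{-t}\big[\psi(x)+(1-\psi(x))V(t,1-|x|)\big],\qquad F(x):=h(0,x).
\]
The function $h$ is smooth and vanishes for $|x|\ge1$, while $F>0$ on $(-1,1)$. Define $p:=(\partial_th+G_1h)/F$ for $|x|<1$, and $p:=0$ for $|x|\ge1$. For $1/2<|x|<1$,
\[
p(t,x)=e^{-t}\,\frac{(\partial_tV-\partial_x^2V)(t,1-|x|)+(|x|^{2\gamma}-1)V(t,1-|x|)}{V(0,1-|x|)} .
\]
By Proposition \ref{prop:V}, this tends to $0$ uniformly in $t\in[-T,0]$ as $|x|\to1$. So $p$ is continuous, and $\partial_th+G_1h=pF$ everywhere.

For $0\le t\le T$, put
\[
u:=-\sin y\int_{t-T}^0h(s,x)\,ds,\qquad f:=F(x)\sin y,\qquad R:=1-\int_{t-T}^0p(s,x)\,ds .
\]
Then $R$ satisfies \eqref{R} with $T_1=T$ and $R_0=1$. The function $u$ is smooth and vanishes on $\partial\Omega$, and
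\[
\partial_tu+Gu=\sin y\,\Big(h(t-T,x)+\int_{t-T}^0(\partial_sh-pF)\,ds\Big)=Rf .
\]
Finally, $u(T)=0$, $u=0$ for $|x|\ge1$, and $f\ne0$. \hfill$\Box$

\end{document}
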